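\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Recognizing automorphisms of Leavitt algebras]{Leavitt algebras, universal localization, and the recognition of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Leavitt algebra $L_n$ over an arbitrary field, we prove that an endomorphism is an automorphism if and only if its Jacobian, a single explicit element of the enveloping algebra, is invertible. We also bound the length of the inverse of an automorphism in terms of its own length. Consequently, over a computable field there is an algorithm that decides whether an endomorphism of $L_n$ is invertible. No compatibility with the grading or with the involution is assumed. As a special case, we obtain a general criterion for membership in the Weyl group of the Cuntz algebra, as sought by Conti, Hong and Szyma\'nski.
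\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $n\geq 2$. Denote by $L=L_n$ the \emph{Leavitt algebra}, which is generated by $x_1,\dots,x_n,y_1,\dots,y_n$ subject to the relations
$$y_ix_j=\delta_{ij}\quad\mbox{and}\quad \sum_{i=1}^n x_iy_i=1.$$
It is a simple algebra \cite{AAS}. For $k=\mathbb{C}$ it is the dense subalgebra of polynomials in the Cuntz algebra $\mathcal{O}_n$.

Each unit $u$ of $L$ defines an endomorphism $\varphi_u$ by $\varphi_u(x_i)=ux_i$ and $\varphi_u(y_i)=y_iu^{-1}$. Every endomorphism $\varphi$ arises in this way, with $u=\sum_i\varphi(x_i)y_i$. This parametrization goes back to Cuntz \cite{Cu}, and it leads to the \emph{recognition problem}: decide from $u$ whether $\varphi_u$ is an automorphism. Since $L$ is simple, only surjectivity is in question. A search for preimages of the generators terminates if $\varphi_u$ is surjective, but without a bound it never shows that $\varphi_u$ is not.

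We solve this problem for all units $u$, both by a closed criterion and by an algorithm.

For a word $\alpha=i_1\cdots i_m$ in the letters $1,\dots,n$, put $|\alpha|=m$, $x_\alpha=x_{i_1}\cdots x_{i_m}$ and $y_\alpha=y_{i_m}\cdots y_{i_1}$. Let $L(m)$ be the span of all $x_\alpha y_\beta$ with $|\alpha|,|\beta|\leq m$. These finite-dimensional spaces exhaust $L$. The \emph{length} $\ell(a)$ of $a\in L$ is the least $m$ with $a\in L(m)$. The length $\ell(\varphi)$ of an endomorphism is the largest of the numbers $\ell(\varphi(x_i))$ and $\ell(\varphi(y_i))$.

Let $L^e=L\otimes L^{\rm op}$ be the enveloping algebra, viewed as an $L$-bimodule by $a(b\otimes c)a'=ab\otimes ca'$. There is a unique derivation $\partial\colon L\rightarrow L^e$ with $\partial(x_i)=1\otimes x_i$ and $\partial(y_i)=-y_i\otimes 1$. We call
$${\rm Jac}(u)=u\otimes 1+\partial(u)\in L^e$$
the \emph{Jacobian} of $\varphi_u$.

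\vskip 5pt

\noindent {\bf Main Theorem.}\quad \emph{Let $u$ be a unit of $L$. Put $d=\ell(\varphi_u)$ and $N=n^{n^{n^{d+2}}}$. Then the following statements are equivalent:
\begin{enumerate}
\item $\varphi_u$ is an automorphism of $L$;
\item ${\rm Jac}(u)$ is invertible in $L^e$;
\item the generators $x_1,\dots,x_n,y_1,\dots,y_n$ lie in $\varphi_u(L(N))$.
\end{enumerate}
In particular, if $k$ is computable, there is an algorithm that decides whether an endomorphism of $L$ is an automorphism, and that computes the inverse when it exists.}

\vskip 5pt

We compare this with earlier work in three remarks. (1) For unitaries $u$ of degree zero, Conti and Szyma\'nski \cite{CS} found a nilpotency criterion for $\varphi_u$ to have an inverse of the same kind. In that case everything takes place in finite-dimensional subalgebras, which also govern the recent classification of Leavitt path algebras up to graded Morita equivalence in \cite{BD}. Families of automorphisms over arbitrary fields are constructed in \cite{KN, NSV}. We know of no earlier effective criterion for arbitrary units, or for arbitrary polynomial unitaries. (2) Conti, Hong and Szyma\'nski \cite{CHS} studied the unitaries that are sums of monomials. They decided invertibility on the diagonal subalgebra of $\mathcal{O}_n$, and obtained partial results towards a general criterion for invertibility on $\mathcal{O}_n$ itself. Proposition \ref{prop:Weyl} supplies such a criterion. This combinatorial case is closely related to the theory of synchronizing transducers in \cite{BCMNO}, which we do not use. (3) The equivalence of (1) and (2) is the Jacobian conjecture for $L$. Its analogue for free algebras is due to Dicks and Lewin \cite{DL} in rank two and to Schofield \cite{Sch} in general, and we follow their idea of passing through ring epimorphisms. The bound in (3) plays the role of Gabber's bound on the degree of the inverse of a polynomial automorphism \cite{BCW}. We do not claim that it is sharp.

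The proof is organized as follows. In Section 2, we show that ${\rm Jac}(u)$ is invertible exactly when $\varphi_u$ is a homological epimorphism. In Section 3, we use universal localizations of the free algebra to prove that such an endomorphism is invertible; see Proposition \ref{prop:epi}. In Section 4, we show that an automorphism maps the free subalgebra $k\langle x_1,\dots,x_n\rangle$ to a set of fractions with explicitly bounded denominators; see Proposition \ref{prop:den}. In Section 5, we deduce the bound on the length of the inverse; see Proposition \ref{prop:bound}. Section 6 assembles these results and treats the Cuntz algebra.

All algebras and homomorphisms are unital and $k$-linear, and unadorned tensor products are over $k$. Modules are right modules unless stated otherwise.

\section{Differential calculus on Leavitt algebras}

In this section, we fix some notation and relate the derivation $\partial$ to lengths and to homological epimorphisms.

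\subsection{The free subalgebras}
We refer to \cite{AAS} for the following facts. The algebra $L$ is $\mathbb{Z}$-graded with $\deg x_i=1$ and $\deg y_i=-1$. It has a $k$-linear anti-automorphism $(-)^*$ of order two that exchanges $x_i$ and $y_i$, and this map preserves lengths. The subalgebras
$$F=k\langle x_1,\dots,x_n\rangle \quad\mbox{and}\quad G=F^*=k\langle y_1,\dots,y_n\rangle$$
are free. We write $F_m$ for the component of $F$ of degree $m$, and $F_{<m}$ for the sum of the lower components. Let $J$ be the ideal of $F$ generated by the $x_i$, so that $F=F_{<m}\oplus J^m$.

For each $m\geq 0$ we have $\sum_{|\alpha|=m}x_\alpha y_\alpha=1$. If $\ell(a)\leq m$, then the homogeneous components of $a$ have degrees between $-m$ and $m$, and
\begin{align}\label{equ:clear}
ax_\alpha\in F \quad\mbox{and}\quad y_\alpha a\in G\qquad\mbox{whenever } |\alpha|\geq m.
\end{align}

\subsection{The derivation}
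The derivation $\partial$ is well defined, because the Leibniz rule sends $y_ix_j$ to $-y_i\otimes x_j+y_i\otimes x_j=0$ and $\sum_ix_iy_i$ to $1\otimes1-1\otimes1=0$. The product in $L^e$ is $(b\otimes c)(b'\otimes c')=bb'\otimes c'c$. Put
$$\omega=1\otimes 1-\sum_{i=1}^n x_i\otimes y_i\in L^e.$$
For every $a\in L$ we have
\begin{align}\label{equ:Fox}
\partial(a)\,\omega=1\otimes a-a\otimes 1,
\end{align}
since both sides are derivations in $a$ that agree on the generators.

The next lemma is a form of the standard bimodule resolution of $L$; compare \cite{AC}. Define a linear map $\kappa\colon L^e\rightarrow L^e$ by $\kappa(b\otimes c)=b\,\partial(c)$.

\begin{lem}\label{lem:res}
We have $\kappa(\xi\omega)=\xi$ for all $\xi\in L^e$, and there is an exact sequence of bimodules
\begin{align}\label{equ:res}
0\longrightarrow L^e\stackrel{\cdot\,\omega}\longrightarrow L^e\stackrel{\rm mult}\longrightarrow L\longrightarrow 0.
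\end{align}
\end{lem}

\begin{proof}
For $\xi=b\otimes c$ we compute
$$\kappa(\xi\omega)=b\,\partial(c)-\sum_i bx_i\bigl(-y_i\otimes c+y_i\,\partial(c)\bigr)=b\otimes c.$$
Hence right multiplication by $\omega$ is injective. The kernel of the multiplication map contains $\omega$ and is generated by the elements $1\otimes a-a\otimes 1$. By (\ref{equ:Fox}) it equals $L^e\omega$.
\end{proof}

The \emph{rank} of a tensor is the least number of elementary tensors whose sum it is.

\begin{lem}\label{lem:rank}
If $\partial(a)$ has rank $\rho$, then $\ell(a)\leq 2\rho$.
\end{lem}

\begin{proof}
Put $\theta=\sum_i x_i\otimes y_i$, so that $\omega=1-\theta$ and $\theta^m=\sum_{|\beta|=m}x_\beta\otimes y_\beta$. By (\ref{equ:Fox}),
$$\partial(a)=(1\otimes a-a\otimes1)(1+\theta+\cdots+\theta^{m-1})+\partial(a)\theta^m.$$
For large $m$, the last term lies in $F\otimes L$ by (\ref{equ:clear}). So the image of $\partial(a)$ in $(L/F)\otimes L$ is the finite sum $-\sum_\beta \bar{a}x_\beta\otimes y_\beta$, where $\bar a$ is the class of $a$. The $y_\beta$ are linearly independent, and hence the $F$-submodule $\bar aF$ of $L/F$ has dimension at most $\rho$. It is annihilated by a power of $J$, and therefore by $J^\rho$. Thus
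$$a=\sum_{|\nu|=\rho}(ax_\nu)y_\nu\qquad\mbox{with } ax_\nu\in F.$$
In particular, the components of $a$ have degree at least $-\rho$.

Put $(b\otimes c)^*=c^*\otimes b^*$. The map $a\mapsto-\partial(a^*)^*$ is a derivation that agrees with $\partial$ on the generators. So $\partial(a^*)$ also has rank $\rho$, and the argument above applied to $a^*$ shows that the components of $a$ have degree at most $\rho$. Then each $ax_\nu$ has degree at most $2\rho$, as required.
\end{proof}

\subsection{The Jacobian}
A homomorphism $A\rightarrow B$ of algebras is a \emph{homological epimorphism} \cite{GL} if multiplication $B\otimes_AB\rightarrow B$ is bijective and ${\rm Tor}^A_i(B,B)=0$ for $i\geq1$. Equivalently, restriction of scalars is fully faithful on derived categories. Hence a composite of homological epimorphisms is again one.

\begin{prop}\label{prop:Jac}
Let $u$ be a unit of $L$. Then $\varphi_u$ is a homological epimorphism if and only if ${\rm Jac}(u)$ is invertible in $L^e$.
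\end{prop}

\begin{proof}
Put $s_i=ux_i$ and $t_i=y_iu^{-1}$. The element $\omega_u=1\otimes1-\sum_is_i\otimes t_i$ lies in the kernel of the multiplication map. By Lemma \ref{lem:res} we have $\omega_u=\zeta\omega$ with $\zeta=\kappa(\omega_u)$. Using $\sum_is_it_i=1$, we find
$$\zeta=-\sum_is_i\,\partial(t_i)=\sum_i\partial(s_i)\,t_i=\sum_i\bigl(\partial(u)x_i+u\otimes x_i\bigr)y_iu^{-1}.$$
In terms of the product of $L^e$, this says that $\zeta=(1\otimes u^{-1})\,{\rm Jac}(u)$.

The sequence (\ref{equ:res}) splits as a sequence of left modules. We tensor it with $L$ along $\varphi_u$, first on the left and then on the right. This shows that the groups ${\rm Tor}_i^L(L,L)$, formed along $\varphi_u$, are the homology groups of the two-term complex
$$L^e\longrightarrow L^e,\qquad \xi\longmapsto\xi\omega_u=\xi\zeta\omega.$$
So $\varphi_u$ is a homological epimorphism if and only if this map is a bijection onto the kernel of the multiplication map. By Lemma \ref{lem:res}, this means that right multiplication by $\zeta$ is bijective on $L^e$, that is, $\zeta$ is invertible.
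\end{proof}

\section{Universal localizations of the free algebra}

In this section, we prove that every homological epimorphism from $L$ to itself is invertible.

Let $\Sigma$ be a set of morphisms between finitely generated projective modules over an algebra $A$. The \emph{universal localization} $A\rightarrow A_\Sigma$ is the initial homomorphism under which all members of $\Sigma$ become invertible \cite{Sch}. It is an epimorphism of rings. The relations of $L$ say that the column $(y_1,\dots,y_n)^{\rm t}$ is inverse to the row $(x_1,\dots,x_n)$. So the inclusion $\iota\colon F\rightarrow L$ is the universal localization at the first map in the exact sequence
\begin{align}\label{equ:k}
0\longrightarrow F^n\xrightarrow{(x_1,\dots,x_n)}F\longrightarrow k\longrightarrow0;
\end{align}
see \cite{AB} or \cite[Proposition 4.3]{CY}.

We recall from \cite{Co} that submodules of free left or right $F$-modules are free. In particular, $F$ is hereditary and coherent, and $K_0(F)=\mathbb{Z}$. We need three further known results.

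\begin{enumerate}
\item[(a)] A homomorphism with hereditary source is a homological epimorphism if and only if it is a universal localization \cite[Theorem 6.1]{KS}.
\item[(b)] Suppose that $A\rightarrow A_\Sigma$ is injective. Let $\mathcal{W}$ be the exact category of cokernels of those morphisms between finitely generated projective modules that become invertible over $A_\Sigma$. Then there is an exact sequence $K_1(A_\Sigma)\rightarrow K_0(\mathcal{W})\rightarrow K_0(A)$; see \cite[Theorem 4.12]{Sch} and also \cite{NR}.
\item[(c)] We have $K_1(L)\simeq k^\times/(k^\times)^{n-1}$; see \cite{ABC}. In particular, $K_1(L)$ is a torsion group.
\end{enumerate}

\begin{lem}\label{lem:length}
Let $f\colon F\rightarrow B$ be an injective homomorphism. Let $\mathcal{W}$ be the category of cokernels of those morphisms between finitely generated free $F$-modules that become invertible over $B$. Then $\mathcal{W}$ is closed under kernels, cokernels and extensions, and each object has finite length in the abelian category $\mathcal{W}$.
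\end{lem}

The chain condition below is Cohn's argument for bound modules; compare \cite[Chapter 5]{Co}.

\begin{proof}
Since $f$ is injective, so is every morphism that becomes invertible over $B$. Thus $\mathcal{W}$ consists of the finitely presented modules $M$ with $M\otimes_FB=0={\rm Tor}_1^F(M,B)$, and it is closed under extensions. Let $I$ be the image of a morphism $M\rightarrow M'$ in $\mathcal{W}$. It is finitely presented. As a quotient of $M$ it satisfies $I\otimes_FB=0$. As a submodule of $M'$ it satisfies ${\rm Tor}_1^F(I,B)=0$, because ${\rm Tor}_2^F$ vanishes. Hence $I$, and then the kernel and the cokernel, lie in $\mathcal{W}$.

Let $M'$ be the union of an ascending chain of subobjects of $M\in\mathcal{W}$. Write $M=P_0/P_1$ with $P_0$ and $P_1$ finitely generated free. Then $M'=P'/P_1$ with $P'$ free, and $P_1$ lies in the span of finitely many basis elements of $P'$. So $M'$ is the direct sum of a finitely generated module and a free module. The free summand is zero, since $M'\otimes_FB=0$. Hence the chain is stationary.

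The same holds in the corresponding category $\mathcal{W}'$ of left modules. By dualizing presentations, we see that ${\rm Hom}_F(-,F)$ vanishes on $\mathcal{W}$, and that ${\rm Ext}^1_F(-,F)$ is an exact duality between $\mathcal{W}$ and $\mathcal{W}'$. This gives the descending chain condition in $\mathcal{W}$.
\end{proof}

\begin{prop}\label{prop:epi}
Every homological epimorphism $\varphi\colon L\rightarrow L$ is an automorphism.
\end{prop}

\begin{proof}
By (a), the map $\iota$ is a homological epimorphism, and hence so is $f=\varphi\iota$. By (a) again, $f$ is a universal localization. We may take it to be the localization at the set $\Sigma$ of all morphisms between finitely generated free modules that it inverts. It is injective, since $L$ is simple.

Let $\mathcal{W}$ be the category attached to $f$ in Lemma \ref{lem:length}. Then $K_0(\mathcal{W})$ is free abelian on the simple objects of $\mathcal{W}$. By (b) and (c), the map $K_0(\mathcal{W})\rightarrow K_0(F)=\mathbb{Z}$ has torsion kernel, so it is injective. Therefore $\mathcal{W}$ has at most one simple object up to isomorphism. The module $k$ in (\ref{equ:k}) lies in $\mathcal{W}$, and so every object of $\mathcal{W}$ is an iterated extension of copies of $k$.

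The tensor product and the first Tor group of $k$ with $L$ also vanish when they are formed along $\iota$. It follows that $\iota$ inverts every member of $\Sigma$. Hence there is a homomorphism $\psi\colon L\rightarrow L$ with $\psi f=\iota$. Then $\psi\varphi\iota=\iota$ and $\varphi\psi f=f$. Since $\iota$ and $f$ are epimorphisms, $\psi$ is inverse to $\varphi$.
\end{proof}

\section{Bounded denominators}

In this section, we fix an automorphism $\varphi$ of $L$. By (\ref{equ:clear}), each element of $L$ is moved into $F$ by some power of $J$. We show that one power suffices for the whole subalgebra $\varphi(F)$, and that it can be read off from $\ell(\varphi)$.

Put $F'=\varphi(F)$ and $s_\alpha=\varphi(x_\alpha)$. Applying $\varphi$ to (\ref{equ:clear}), we obtain for each $a\in L$ that
\begin{align}\label{equ:clear2}
as_\alpha\in F'\qquad\mbox{whenever }|\alpha|\geq\ell(\varphi^{-1}(a)).
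\end{align}

\subsection{Existence of a common denominator}
The first lemma uses the assumption $n\geq2$. It fails for the automorphism $x\mapsto x^{-1}$ of $k[x,x^{-1}]$.

\begin{lem}\label{lem:meet}
We have $F'\cap G=k$.
\end{lem}

\begin{proof}
Left multiplication by a nonzero $f\in F$ is injective on $L$. Indeed, if $fb=0$, then $f\cdot bx_\alpha=0$ in the domain $F$ for all $\alpha$ with $|\alpha|=\ell(b)$, and so $b=\sum_\alpha bx_\alpha y_\alpha=0$. Since $\varphi$ is an automorphism, the same holds for the nonzero elements of $F'$.

Suppose that $F'\cap G\neq k$. Then it contains a nonzero element $g$ that is a combination of words $y_\beta$ with $1\leq|\beta|\leq c$ for some $c$. Left multiplication by $g$ maps $F_c$ into $F_{<c}$. These spaces have dimensions $n^c$ and $(n^c-1)/(n-1)$, so the map has a nonzero kernel. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:exist}
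There is an integer $r\geq0$ with $F'J^r\subseteq F$.
\end{lem}

\begin{proof}
By (\ref{equ:clear2}), there is $c\geq1$ such that $y_js_\alpha\in F'$ for all $j$ and all $|\alpha|\geq c$. Let $V$ be the span of the $s_\alpha$ with $|\alpha|<c$, and let $v\colon F'\rightarrow V$ be the projection that kills the remaining $s_\alpha$. Define $\delta_j\colon F'\rightarrow F'$ by $\delta_j(b)=y_j(b-v(b))$. Then $b=v(b)+\sum_jx_j\delta_j(b)$. For a word $\nu=j_1\cdots j_m$ put $\delta_\nu=\delta_{j_m}\cdots\delta_{j_1}$. By iteration,
\begin{align}\label{equ:expand}
b=\sum_{|\nu|<m}x_\nu\, v(\delta_\nu(b))+\sum_{|\nu|=m}x_\nu\,\delta_\nu(b)\qquad\mbox{for all } b\in F' \mbox{ and } m\geq 0.
\end{align}

Consider the left $G$-submodule $GV$ of $L$. It contains $G$, since $1\in V$. The quotient $GV/G$ is finite-dimensional by (\ref{equ:clear}). So Lemma \ref{lem:meet} implies that $W=F'\cap GV$ is finite-dimensional. Note that $V\subseteq W$.

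Induction on $|\nu|$ gives $\delta_\nu(b)\in y_\nu b+GV$. If $|\nu|\geq\ell(b)$, then $y_\nu b\in G$, and so $\delta_\nu(b)\in W$. Now (\ref{equ:expand}) yields $F'\subseteq FW$. Any $r$ with $W\subseteq L(r)$ has the required property.
\end{proof}

\subsection{An explicit denominator}
The integer $r$ just found depends on $\varphi^{-1}$. We remove this dependence by counting dimensions over a division ring. This device was used by Harju and Karhum\"aki \cite{HK} in the equivalence problem for multitape automata.

\begin{lem}\label{lem:chain}
Let $V$ be a right vector space of finite dimension $e$ over a division ring. Let $H_1,\dots,H_t$ be endomorphisms of $V$ that preserve a subspace $U$, and let $v\in V$. Suppose that, for some $m$, all products of $m$ of the $H_j$ map $v$ into $U$. Then so do all products of at least $e$ of the $H_j$.
\end{lem}

\begin{proof}
Put $U_0=U$ and $U_{m+1}=\bigcap_jH_j^{-1}(U_m)$. Then $U_m$ consists of the vectors that are mapped into $U$ by all products of length $m$. These subspaces form an ascending chain, which is constant as soon as two consecutive terms agree. Hence $U_m\subseteq U_e$ for all $m$.
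\end{proof}

By the Mal'cev--Neumann theorem \cite{Co}, the series over $k$ with well-ordered support in an ordered group form a division ring. A free group of finite rank can be ordered so that elements are compared first by their total exponent, and then the free monoid is well ordered. A product of two free groups can also be ordered. Hence both the algebra $S=k\langle\!\langle z_1,\dots,z_n\rangle\!\rangle$ of noncommutative power series and the algebra $F\otimes F$ embed in division rings.

\begin{prop}\label{prop:den}
Let $\varphi$ be an automorphism of $L$. Put $d=\ell(\varphi)$ and $e=1+n+\cdots+n^{d-1}$. Then $\varphi(F)J^e\subseteq J^d$.
\end{prop}

\begin{proof}
Note that $d\geq1$ and $e=\dim F_{<d}$. Let $\pi\colon F\rightarrow F_{<d}$ be the projection with kernel $J^d$. By (\ref{equ:clear}) we may define
$$\tau_i\colon F\longrightarrow F,\qquad\tau_i(b)=s_i(b-\pi(b)).$$
For $\alpha=i_1\cdots i_m$ put $\tau_\alpha=\tau_{i_1}\cdots\tau_{i_m}$ and $z_\alpha=z_{i_1}\cdots z_{i_m}$. Consider the linear map
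$$h\colon F\longrightarrow F_{<d}\otimes S,\qquad h(b)=\sum_\alpha\pi\tau_\alpha(b)\otimes z_\alpha.$$
Its target is a free right $S$-module of rank $e$, and it satisfies
\begin{align}\label{equ:h}
h(b)=\pi(b)\otimes1+\sum_ih(\tau_i(b))z_i.
\end{align}
Let $H_j$ be the $S$-linear endomorphism of $F_{<d}\otimes S$ with $H_j(b\otimes1)=h(bx_j)$ for $b\in F_{<d}$. We claim that
\begin{align}\label{equ:H}
h(bx_j)=H_j(h(b))\qquad\mbox{for all } b\in F.
\end{align}

To see this, put $\Delta(b)=h(bx_j)-H_j(h(b))$. If $b\in F_{<d}$, then $\tau_i(b)=0$ and $h(b)=b\otimes1$, so that $\Delta(b)=0$. If $b\in J^d$, then $\pi(b)=0=\pi(bx_j)$ and $\tau_i(bx_j)=\tau_i(b)x_j$. By (\ref{equ:h}), the identity $\Delta(b)=\sum_i\Delta(\tau_i(b))z_i$ holds in both cases, and hence for all $b$. Iterating it shows that $\Delta(b)$ has arbitrarily high order in the $z_i$. So $\Delta=0$, which proves the claim.

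Take $r$ as in Lemma \ref{lem:exist}. Then $F'J^{r+d}\subseteq J^d$. For $b\in J^{r+d}$, induction on $|\alpha|$ gives $\tau_\alpha(b)=s_\alpha b\in J^d$, and thus $h(b)=0$. By (\ref{equ:H}), all products of $r+d$ of the $H_j$ annihilate $h(1)$. We extend scalars from $S$ to a division ring containing it and apply Lemma \ref{lem:chain} with $U=0$. It follows that all products of at least $e$ of the $H_j$ annihilate $h(1)$, that is, $h(J^e)=0$.

Thus $\pi\tau_\alpha(b)=0$ for all $b\in J^e$ and all words $\alpha$. Another induction on $|\alpha|$ gives $s_\alpha b=\tau_\alpha(b)\in J^d$.
\end{proof}

\section{The length of the inverse}

In this section, we represent an automorphism by finite matrices over $F$. The derivative of its inverse is then given by rational series, whose degrees we can bound.

Let $R=F\otimes F$, graded by total degree, and let $\widehat{R}$ be the product of its homogeneous components. The degree of an element of $F$ or $R$ is the largest degree of a nonzero component.

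\begin{lem}\label{lem:series}
Let $\lambda$, $B$ and $\gamma$ be matrices over $R$ of sizes $1\times p$, $p\times p$ and $p\times1$, with entries of degree at most $\delta$. Assume that the constant term $B_0$ of $B$ is nilpotent. If the series $f=\sum_{m\geq0}\lambda B^m\gamma\in\widehat{R}$ belongs to $R$, then its degree is less than $(p+1)(\delta+1)$.
\end{lem}

\begin{proof}
A power of $B$ has zero constant term, so $w=\sum_mB^m\gamma$ converges and satisfies $w=\gamma+Bw$. We denote homogeneous components by subscripts. For $m>\delta$ we have
$$w_m=(1-B_0)^{-1}(B_1w_{m-1}+\cdots+B_\delta w_{m-\delta}).$$
For $m\geq\delta$, let $W_m$ be the column of height $p(\delta+1)$ formed by $w_m,\dots,w_{m-\delta}$. Then $W_{m+1}=HW_m$ for a square matrix $H$ over $R$ that is independent of $m$. Moreover, $f_m=\mu W_m$ with $\mu=(\lambda_0,\dots,\lambda_\delta)$.

Embed $R$ in a division ring, and let $U$ be the space of columns $v$ over it with $\mu H^jv=0$ for all $j\geq0$. It is preserved by $H$. Since $f\in R$, some power of $H$ maps $W_\delta$ into $U$. By Lemma \ref{lem:chain}, so does $H^{p(\delta+1)}$. Hence $f_m=0$ for $m\geq\delta+p(\delta+1)$.
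\end{proof}

\begin{lem}\label{lem:matrices}
Let $\varphi$, $d$ and $e$ be as in Proposition \ref{prop:den}. Then there is a row $\mathbf{q}=(q_1,\dots,q_p)$ of elements of $J$ of degree at most $e$, with $p\leq n^e$, such that the following hold:
\begin{enumerate}
\item $\varphi(x_i)\,\mathbf{q}=\mathbf{q}A_i$ for matrices $A_i\in M_p(F)$ with entries of degree at most $2e$;
\item if $|\nu|=e$, then $x_\nu=\mathbf{q}C_\nu$ for a column $C_\nu$ over $F$ with entries of degree at most $e$;
\item all sufficiently long products of the $A_i$ have zero constant term.
\end{enumerate}
\end{lem}

\begin{proof}
Keep the notation of Section 4, and consider the right ideal
$$P=\{b\in F\mid F'b\subseteq J\}$$
of $F$. It satisfies $F'P\subseteq P\subseteq J$, and it contains $J^e$ by Proposition \ref{prop:den}.

Order the words first by length and then lexicographically. The set of leading words of elements of $P$ is closed under right multiplication and contains all words of length $e$. Let $w_1,\dots,w_p$ be its minimal members for the prefix order. They have length at most $e$, and none is a prefix of another, so $p\leq n^e$. Choose $q_l\in P$ with leading word $w_l$. Every leading word of an element of $P$ is then the leading word of exactly one $q_lx_\alpha$. So the $q_l$ form a basis of the right $F$-module $P$, and an element of $P$ of degree at most $m$ has coordinates of degree at most $m$. This gives (2). It also gives (1), because $s_iq_l\in P$ has degree at most $d+e\leq2e$.

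For long words $\alpha$, we infer from (\ref{equ:clear2}) that $s_\alpha=\sum_{|\nu|=e}x_\nu(y_\nu s_\alpha)\in J^eF'$. Hence $s_\alpha P\subseteq J^eJ\subseteq PJ$. Since $s_\alpha\mathbf{q}=\mathbf{q}A_{i_1}\cdots A_{i_m}$ for $\alpha=i_1\cdots i_m$, this proves (3).
\end{proof}

\begin{prop}\label{prop:bound}
Let $\varphi$ be an automorphism of $L$ with $\ell(\varphi)=d$. Then
$$\ell(\varphi^{-1})\leq n^{n^{n^{d+2}}}.$$
\end{prop}

\begin{proof}
The automorphism $\varphi'$ defined by $\varphi'(b)=\varphi(b^*)^*$ also has length $d$. Apply Lemma \ref{lem:matrices} to $\varphi$ and to $\varphi'$, and denote the resulting data by $(\mathbf{q},A_i,C_\nu)$ and $(\mathbf{q}',A'_i,C'_\nu)$.

Let $a$ be one of the generators $x_j$ or $y_j$. Consider the isomorphism of algebras
$$L^e\stackrel{\sim}\longrightarrow L\otimes L,\qquad b\otimes c\longmapsto\varphi(b)\otimes\varphi(c)^*.$$
Let $\xi$ be the image of $\partial(\varphi^{-1}(a))$; the two tensors have the same rank. The identity (\ref{equ:Fox}) for $\varphi^{-1}(a)$ becomes
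\begin{align}\label{equ:xi}
\xi(1-\theta)=\eta,\quad\mbox{where }\ \theta=\sum_i\varphi(x_i)\otimes\varphi'(x_i)\ \mbox{ and }\ \eta=1\otimes a^*-a\otimes1.
\end{align}

Fix words $\nu$ and $\nu'$ of length $e$. Using Kronecker products, put
$$\mathbf{r}=\mathbf{q}\otimes\mathbf{q}',\qquad B=\sum_iA_i\otimes A_i',\qquad\gamma=C_\nu\otimes C'_{\nu'},\qquad\lambda=\eta\,\mathbf{r}.$$
Then $\theta\mathbf{r}=\mathbf{r}B$ and $x_\nu\otimes x_{\nu'}=\mathbf{r}\gamma$. The entries of $\lambda$ lie in $R$, since $aJ$ and $a^*J$ are contained in $F$. All entries of $\lambda$, $B$ and $\gamma$ have degree at most $4e$, and $B$ has size at most $n^{2e}$. The constant term of $B$ is nilpotent by Lemma \ref{lem:matrices}(3).

For each $M\geq1$, the identity (\ref{equ:xi}) gives $\xi=\eta(1+\theta+\cdots+\theta^{M-1})+\xi\theta^M$. Hence
$$\xi\,(x_\nu\otimes x_{\nu'})=\sum_{m<M}\lambda B^m\gamma+\xi\,\mathbf{r}B^M\gamma.$$
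Grade $L\otimes L$ by total degree. The row $\xi\mathbf{r}$ is fixed, so the lowest degree occurring in the last term tends to infinity with $M$. Therefore $\xi(x_\nu\otimes x_{\nu'})$ and the series $\sum_{m\geq0}\lambda B^m\gamma\in\widehat{R}$ have the same homogeneous components. The former has only finitely many, so the series belongs to $R$. By Lemma \ref{lem:series}, its degree is less than
$$g=(n^{2e}+1)(4e+1).$$

It follows that
$$\xi=\sum_{|\nu|=|\nu'|=e}\xi\,(x_\nu\otimes x_{\nu'})(y_\nu\otimes y_{\nu'})\ \in\ \Bigl(\sum_{|\nu|=e}F_{<g}\,y_\nu\Bigr)\otimes L.$$
So $\xi$ has rank at most $n^{g+e}$, and Lemma \ref{lem:rank} yields $\ell(\varphi^{-1}(a))\leq n^{g+e+1}$.

Finally, put $t=n^{2e}$. Then $t\geq4e\geq4$, and so
$$g+e+1\leq(t+1)^2+t/4+1\leq2t^2\leq n^{4e+1}.$$
Since $e\leq n^d-1$, we have $4e+1\leq n^{d+2}$, and the stated bound follows.
\end{proof}

\section{Proof of Main Theorem}

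In this section, we put together the two halves of the argument and then pass to the Cuntz algebra.

The first theorem gives the equivalence of (1) and (2) in Main Theorem.

\begin{thm}\label{thm:A}
Let $u$ be a unit of $L$. Then $\varphi_u$ is an automorphism if and only if $u\otimes1+\partial(u)$ is invertible in $L^e$.
\end{thm}

\begin{proof}
An automorphism is a homological epimorphism, and the converse holds by Proposition \ref{prop:epi}. Now apply Proposition \ref{prop:Jac}.
\end{proof}

For example, if $u=\sum_{i,j}c_{ij}x_iy_j$ with $(c_{ij})\in{\rm GL}_n(k)$, then $\partial(u)=1\otimes u-u\otimes1$, and the Jacobian is the unit $1\otimes u$.

The second theorem gives the remaining assertions.

\begin{thm}\label{thm:B}
Let $\varphi$ be an endomorphism of $L$ of length $d$, and put $N=n^{n^{n^{d+2}}}$. Then $\varphi$ is an automorphism if and only if all $x_j$ and $y_j$ lie in $\varphi(L(N))$. If $k$ is computable, this condition is decidable, and $\varphi^{-1}$ can be computed when it holds.
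\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{prop:bound}. It implies that $\varphi$ is surjective, and $\varphi$ is injective because $L$ is simple.

The space $\varphi(L(N))$ is spanned by finitely many explicit elements. These elements and the generators lie in $L(m)$ for an explicit $m$. By (\ref{equ:clear}), the map $b\mapsto(bx_\alpha)_{|\alpha|=m}$ embeds $L(m)$ in a finite direct sum of copies of $F$, where the words form a basis. So lengths are computable, and the condition amounts to the solvability of finitely many finite systems of linear equations over $k$. Their solutions give $\varphi^{-1}(x_j)$ and $\varphi^{-1}(y_j)$.
\end{proof}

We end with the application to the Cuntz algebra. Write $L_{\mathbb{Q}}\subseteq L_{\mathbb{C}}\subseteq\mathcal{O}_n$, where the $x_i$ are the generating isometries and the $y_i$ are their adjoints. For a unitary $u\in L_{\mathbb{C}}$, the map $\varphi_u$ extends to an endomorphism $\lambda_u$ of $\mathcal{O}_n$. Let $\mathcal{S}_n\subseteq L_{\mathbb{Q}}$ be the group of unitaries that are finite sums of monomials $x_\alpha y_\beta$; it is a Higman--Thompson group. By \cite{CHS}, the automorphisms of $\mathcal{O}_n$ of the form $\lambda_u$ with $u\in\mathcal{S}_n$ form the \emph{Weyl group} of $\mathcal{O}_n$.

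\begin{prop}\label{prop:Weyl}
For $u\in\mathcal{S}_n$, the following statements are equivalent:
\begin{enumerate}
\item $\lambda_u$ is an automorphism of $\mathcal{O}_n$;
\item $\varphi_u$ is an automorphism of $L_{\mathbb{Q}}$;
\item ${\rm Jac}(u)$ is invertible in $L_{\mathbb{Q}}^e$.
\end{enumerate}
There is an algorithm that decides whether they hold.
\end{prop}

\begin{proof}
In view of Theorems \ref{thm:A} and \ref{thm:B}, we only need to compare (1) and (2). If (2) holds, then the range of $\lambda_u$ is dense and closed, which gives (1). The converse is essentially contained in \cite{CHS}; we recall an argument.

We view the elements of $\mathcal{O}_n$ as functions on the Cuntz groupoid \cite{Re}, so that evaluation at each point is continuous. The elements $x_j$, $u$ and $\varphi_u(x_\alpha y_\beta)$ are characteristic functions of compact open bisections. Let $\mathcal{D}$ be the closed span of the $x_\alpha y_\alpha$. It is a maximal abelian subalgebra, its projections lie in $L_{\mathbb{Q}}$, and $\lambda_u(\mathcal{D})\subseteq\mathcal{D}$.

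Assume (1). Then $\lambda_u(\mathcal{D})=\mathcal{D}$ by maximality, so all projections of $\mathcal{D}$ lie in $\varphi_u(L_{\mathbb{Q}})$. The elements $\varphi_u(x_\alpha y_\beta)$ span a dense subspace, so their supports cover the support of $x_j$. By compactness, the latter is a finite disjoint union of compact open sets, each contained in one of these supports. Hence $x_j$ is a finite sum of elements $\varphi_u(x_\alpha y_\beta)p$, with $p$ a projection of $\mathcal{D}$. Thus $x_j$ and its adjoint $y_j$ lie in $\varphi_u(L_{\mathbb{Q}})$, which gives (2).
\end{proof}

\begin{rem}
For an arbitrary unitary $u\in L_{\mathbb{C}}$, Main Theorem characterizes when $\lambda_u$ is an automorphism whose inverse again preserves $L_{\mathbb{C}}$. This is decidable if the coefficients of $u$ are algebraic numbers. For $u$ outside $\mathcal{S}_n$, we make no claim about automorphisms of $\mathcal{O}_n$ whose inverses do not preserve $L_{\mathbb{C}}$.
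\end{rem}

\end{document}
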